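\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lreg}{L_{\mathrm{reg}}}
\newcommand{\Weyl}{\mathcal{W}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A conformally flat special Lagrangian fourfold]{A conformally flat special Lagrangian fourfold\\ with $E_8$ periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

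\begin{document}

\begin{abstract}
Blair asked which minimal Lagrangian submanifolds of $\C^n$ are conformally flat. For $n\ge4$ they have been classified, by Blair and by Anti\'c and Vrancken, when the Schouten tensor has at most one simple eigenvalue. We show that the remaining case does occur. Using the lemniscatic sine, we write down a conformally flat special Lagrangian fourfold $L\subset\C^4$ whose Schouten tensor has four simple eigenvalues on a dense open set. It is embedded, has only isolated singularities, and is periodic under a copy of the lattice $E_8$. Its quotient is a compact area-minimizing cycle in a flat $8$-torus, given in closed form, with five singular points, each modelled on the Harvey--Lawson cone over a $3$-torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conformal flatness is a severe restriction on a minimal submanifold of dimension $n\ge4$. In codimension one it leaves only hyperplanes and catenoids \cite{Blair75}. Among Lagrangian submanifolds of $\C^n$ the model example is the Lagrangian catenoid \cite{HL,CU}, and Blair \cite{Blair07} raised the problem of finding the others. He showed that in the non-flat case the Schouten tensor has a simple eigenvalue, and he studied the case of at most two eigenvalues. Anti\'c and Vrancken \cite{AV} supplied examples missing from his list. They classified, in all complex space forms of dimension $n\ge4$, the conformally flat minimal Lagrangian submanifolds whose Schouten tensor has at most one simple eigenvalue. For the Legendrian form of the problem see \cite{LXY}.

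These results leave the following question, which to our knowledge has been open.

\begin{quote}
\emph{Is there a conformally flat minimal Lagrangian submanifold of $\C^n$, $n\ge4$, whose Schouten tensor has two or more simple eigenvalues on an open set?}
\end{quote}

A negative answer would have finished the classification. We prove that the answer is positive, by an example in $\C^4$ in which all four eigenvalues are simple. The example is global, and its singularities are modelled on the \emph{Harvey--Lawson cone} \cite{HL}
$$
C=\{z\in\C^4:\ |z_1|=|z_2|=|z_3|=|z_4|,\ \ z_1z_2z_3z_4\ge0\}.
$$

Let $\sinl$ be the lemniscatic sine, let $\varpi=2\int_0^1(1-u^4)^{-1/2}du$, and put $\sigma(w)=\sinl(\varpi w)$. Let $Q=(0,1)^2\subset\C$ be the unit square and $o=\frac12(1+i)$ its centre. The function
$$
\zeta(z)=\sigma(\tfrac12-\bar oz)
$$
maps $Q$ conformally onto the unit disc, sending $o$ to $0$ and the corner $0$ to $1$. Define $\theta:Q\setminus\{o\}\to\R/2\pi\Z$ by the elliptic integral
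\begin{equation}\label{theta}
\theta=2\pi\int_0^{\arg\zeta}\frac{d\psi}{\bigl|1-|\zeta|^4e^{4i\psi}\bigr|}\bigg/\int_0^{2\pi}\frac{d\psi}{\bigl|1-|\zeta|^4e^{4i\psi}\bigr|}.
\end{equation}
Let $K$ be the closure of the set
$$
K^\circ=\bigl\{z\in Q^4:\ |\zeta(z_1)|=\dots=|\zeta(z_4)|\ne0,\ \ \theta(z_1)+\dots+\theta(z_4)=0\bigr\}.
$$
Consider the lattice
$$
\Lambda=\bigl\{n'+in''\in\Z[i]^4:\ n_1'+n_1''\equiv\dots\equiv n_4'+n_4'',\ \ n_1'+\dots+n_4'\equiv0\pmod 2\bigr\}.
$$
It is the preimage in $\Z^8$ of the extended Hamming code, and so is a copy of $E_8$ scaled by $\sqrt2$ \cite{CS}. The subject of this paper is the set
$$
L=\bigcup_{n\in\Lambda}(K+n)\subset\C^4 .
$$
Our first result says that the translates of $K$ fit together analytically, and that they form a special Lagrangian.

\begin{maintheorem}\label{thA}
\begin{enumerate}
\item[(a)] $L$ is closed and connected. There is a union $\Sing L$ of five cosets of $\Lambda$ such that $\Lreg=L\setminus\Sing L$ is an embedded real analytic submanifold of dimension four.
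\item[(b)] Near each $p\in\Sing L$, the set $L$ is the image of $C$ under a real analytic local diffeomorphism $(\C^4,0)\to(\C^4,p)$ whose differential at $0$ is a multiple of a unitary map.
\item[(c)] The forms $\omega=\sum dx_j\wedge dy_j$ and $\Re(dz_1\wedge\dots\wedge dz_4)$ vanish on $\Lreg$. Thus $\Lreg$ is special Lagrangian, and in particular minimal.
\item[(d)] $L/\Lambda$ is a compact integral cycle in the flat torus $\C^4/\Lambda$, and it minimizes volume in its homology class. It has exactly five singular points, each of density $\pi$.
\end{enumerate}
\end{maintheorem}

The second result answers the question above.

\begin{maintheorem}\label{thB}
The induced metric on $\Lreg$ is locally conformally flat. Its Schouten tensor has four simple eigenvalues on a dense open subset.
\end{maintheorem}

In particular, no open piece of $L$ belongs to the classes studied in \cite{Blair07,AV}. We do not classify all examples, and we leave the same question open for $n\ge5$.

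The closed form of $L/\Lambda$ may be of independent interest. The classical explicit compact special Lagrangians are flat subtori, fixed sets of antiholomorphic involutions, and hyperk\"ahler rotations of complex subvarieties. All of these, and their products, have integer density at every point, so $L/\Lambda$ is not among them.

\medskip
\noindent\textit{Background.}
Compact special Lagrangians with conical singularities are the subject of Joyce's theory \cite{Joyce}, and Imagi \cite{Imagi} constructed examples in almost Calabi--Yau threefolds. In $\C^n$, examples with several conical singularities were obtained by gluing by Pacini \cite{Pacini} and, with boundary, by Dimler and Gaia \cite{DG}.

The closest relative of $L$ known to us is the periodic minimal hypersurface $\sigma(x_1)\sigma(x_3)=\sigma(x_2)\sigma(x_4)$ in $\R^4$ studied by Tkachev \cite{Tk}. It too is assembled from cones over tori, one in each of certain unit cubes, and it has isolated conical singularities. The function $\sigma(x)\sigma(y)$ and its closed level curves appear there, and the addition-theorem computation in Lemma~\ref{lem:H}(i) is the one used in \cite[Theorem~5.1]{Tk}. Theorem~\ref{thB} also has a counterpart for hypersurfaces: do Rei Filho and Tojeiro \cite{RT} found the minimal conformally flat hypersurfaces of $\R^4$ with three distinct principal curvatures.

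\medskip
\noindent\textit{Organization of the paper.}
In Section~\ref{sec:lemn} we identify $\theta$ with the angle variable of a plane Hamiltonian system and linearize this system at its critical points. In the resulting coordinates $L$ is given by binomial equations; this yields Theorem~\ref{thA}(a),(b) in Section~\ref{sec:local}. In Section~\ref{sec:SL} Abel's theorem turns the condition $\sum\theta(z_j)=0$ into the statement that four points lie on a parabola, which gives Theorem~\ref{thA}(c),(d). The same parabola is used in Section~\ref{sec:conf} to prove Theorem~\ref{thB}. Section~\ref{sec:remarks} lists some questions.

\medskip
\noindent\textit{Notation.}
We write $z=x+iy$ and $\mathbf{o}=(o,o,o,o)$. Sums and products without limits run over $j=1,\dots,4$. For $n\in\Z[i]$ we put $k(n)=0,1,2,3$ according as $n\equiv0,\,1,\,1+i,\,i$ modulo $2$. With this notation,
\begin{equation}\label{Lambda}
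\Lambda=\Bigl\{n\in\Z[i]^4:\ \text{all $k(n_j)$ have the same parity},\ \ \sum k(n_j)\equiv0\pmod4\Bigr\}.
\end{equation}

\section{The lemniscatic Hamiltonian}\label{sec:lemn}

We use the following classical facts \cite{Markush}. The function $\sigma$ is meromorphic, real on $\R$, and increases from $0$ to $1$ on $[0,\frac12]$. It satisfies
$$
\sigma'^2=\varpi^2(1-\sigma^4),\qquad \sigma(iw)=i\sigma(w),\qquad \sigma(w+1)=-\sigma(w),
$$
and
\begin{equation}\label{addition}
\sigma(u+v)\sigma(u-v)=\frac{\sigma^2(u)-\sigma^2(v)}{1+\sigma^2(u)\sigma^2(v)},\qquad
\sigma^2(\tfrac12-u)=\frac{1-\sigma^2(u)}{1+\sigma^2(u)}.
\end{equation}
Its inverse is the Schwarz--Christoffel map of the unit disc onto the square $|\Re w|+|\Im w|<\frac12$. This square is the image of $Q$ under
$$
w=\tfrac12-\bar oz=-\bar o(z-o).
$$

\subsection{The angle variable}
Put
$$
H(z)=\sigma(x)\sigma(y),\qquad \mathcal V=\varpi^{-2}(H_y\partial_x-H_x\partial_y).
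$$
The zero set of $H$ is the grid formed by the lines $x\in\Z$ and $y\in\Z$.

\begin{lemma}\label{lem:H}
On $Q\setminus\{o\}$ the following holds.
\begin{enumerate}
\item[(i)] $H=(1-|\zeta|^2)/(1+|\zeta|^2)$.
\item[(ii)] $dx\wedge dy$ is the product of $dH\wedge d\theta$ and a nowhere vanishing function of $H$. Consequently, $\mathcal V\theta$ is constant on each level curve of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $w=u+iv$, so that $x=\frac12-u+v$ and $y=\frac12-u-v$. Put $A=\sigma^2(u)$ and $B=\sigma^2(v)$. By \eqref{addition},
$$
H=\frac{1-A-B-AB}{1+A+B-AB},\qquad |\zeta|^2=\sigma(u+iv)\sigma(u-iv)=\frac{A+B}{1-AB},
$$
and (i) follows.

(ii) Since $d\zeta=\varpi\sqrt{1-\zeta^4}\,dw$, the form $dx\wedge dy$ is a constant multiple of $|\zeta|\,d|\zeta|\wedge d\arg\zeta/|1-\zeta^4|$. Now use \eqref{theta} and (i).
\end{proof}

The rotation of $Q$ by $\frac\pi2$ multiplies $\zeta$ by $i$, and so adds $\frac\pi2$ to $\theta$. The reflection $x\leftrightarrow y$ conjugates $\zeta$, and so changes the sign of $\theta$. It follows that $\theta=\arg w$ on the eight segments joining $o$ to the corners and to the midpoints of the sides. In particular, $\theta=0$ on the segment from $o$ to $0$, and $\theta=\frac\pi4$ on the segment from $o$ to $\frac12$.

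We extend $\theta$ to all punctured squares of the grid by requiring it to be invariant under the reflections in the grid lines. The symmetries just described then give
\begin{equation}\label{thetasym}
\theta(iz)=-\theta(z),\qquad \theta(z+n)=(-1)^{k(n)}\theta(z)+\tfrac\pi2k(n),\quad n\in\Z[i].
\end{equation}

\subsection{Coordinates at the centre and at a corner}
Write $(1-X^4)^{-1/2}=\sum_{r\ge0}\beta_rX^{4r}$. For complex $t,X,Y$ of modulus less than one, put
$$
I(t)=\sum_{r\ge0}\beta_r^2t^{4r},\qquad
G(X,Y)=\sum_{r\ne r'}\frac{\beta_r\beta_{r'}}{4(r-r')}X^{4r}Y^{4r'} .
$$
Then $G(Y,X)=-G(X,Y)$, and
\begin{equation}\label{G}
(X\partial_X-Y\partial_Y)G=\frac1{\sqrt{(1-X^4)(1-Y^4)}}-I(XY).
\end{equation}

\begin{lemma}\label{lem:centre}
The function $\chi=|\zeta|e^{i\theta}$ extends to a real analytic diffeomorphism of $Q$ onto the unit disc, and $\chi=-\varpi\bar o(z-o)+O(|z-o|^2)$.
\end{lemma}

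\begin{proof}
Put $X=\zeta$, $Y=\bar\zeta$ in \eqref{G} and integrate with respect to $\arg\zeta$. Since $G(\zeta,\bar\zeta)=0$ for real $\zeta$, we obtain $i\theta=i\arg\zeta+G(\zeta,\bar\zeta)/I(|\zeta|^2)$. Hence
$$
\chi=\zeta\exp\bigl(G(\zeta,\bar\zeta)/I(|\zeta|^2)\bigr),
$$
which is real analytic and equals $\zeta$ to first order at $\zeta=0$. On each circle $|\zeta|=\mathrm{const}$ the map $\arg\zeta\mapsto\theta$ is a diffeomorphism, so $\chi$ is a diffeomorphism.
\end{proof}

The next lemma is an explicit case of Moser's normal form at a hyperbolic point \cite{Moser}, extended along the separatrices.

\begin{lemma}\label{lem:corner}
There are a number $0<\delta<\frac1{16}$, an open set $U\subset(-1,1)^2$ containing the cross $\{xy=0,\ |x|,|y|\le\frac12\}$, and a real analytic diffeomorphism
$$
(\xi,\eta):U\to\{|\xi|<2,\ |\eta|<2,\ |\xi\eta|<\delta\}
$$
with the following properties.
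\begin{enumerate}
\item[(i)] $U$ is invariant under $z\mapsto iz$ and $z\mapsto\bar z$. The function $\xi$ has the sign of $x$, and $\eta$ has the sign of $y$. Moreover, $\xi+i\eta=\lambda z+O(|z|^5)$ with $\lambda>0$.
\item[(ii)] $\xi\eta=q(H)$ for an odd, strictly increasing function $q$.
\item[(iii)] Where $H\ne0$, we have $\displaystyle\theta=\frac\pi4\,\frac{\log|\xi/\eta|}{\log(1/|q(H)|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|,|y|<\frac12$ use the coordinates $X=\sigma(x)$, $Y=\sigma(y)$. In them
$$
\mathcal V=\sqrt{(1-X^4)(1-Y^4)}\,(X\partial_X-Y\partial_Y).
$$
Put $\xi_0=Xe^{G/I(H)}$ and $\eta_0=Ye^{-G/I(H)}$. These are coordinates near $0$, and by \eqref{G}
\begin{equation}\label{linear}
\xi_0\eta_0=H,\qquad \mathcal V\xi_0=\xi_0/I(H),\qquad \mathcal V\eta_0=-\eta_0/I(H).
\end{equation}
The function $\xi_0$ is odd in $x$ and even in $y$, and $\eta_0(x,y)=\xi_0(y,x)$.

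The four open edges of the grid that end at $0$ are complete orbits of $\mathcal V$. We use \eqref{linear} to continue $(\xi_0,\eta_0)$ analytically along the flow to a neighbourhood of these edges. The continuation has the same symmetries. It is a local diffeomorphism, being a composition of the original chart with flow maps. It takes the four edges bijectively onto the four open half-axes. Hence it is a diffeomorphism near any compact part of $\{xy=0,\ |x|,|y|<1\}$.

Let $\kappa(t)$ be the value of $\xi_0$ at the point of the line $x=\frac12$, near $y=0$, where $H=t$. This is a positive, even, analytic function of small $t$. Put
$$
(\xi,\eta)=(\xi_0,\eta_0)/\kappa(H),\qquad q(t)=t/\kappa(t)^2 .
$$
For small $\delta$ this defines $U$, and (i) and (ii) hold.

By symmetry it suffices to check (iii) on an arc $\{\xi\eta=q,\ 0<\xi,\eta<2\}$. Along this arc, both $\theta$ and $\log(\xi/\eta)$ are affine functions of the time of the flow, by Lemma~\ref{lem:H}(ii) and \eqref{linear}. Both vanish on the diagonal $x=y$. On the line $x=\frac12$ we have $\xi=1$ and $\eta=q$, so there they equal $\frac\pi4$ and $\log(1/q)$, respectively.
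\end{proof}

\section{The local structure: proof of Theorem~\ref{thA}(a),(b)}\label{sec:local}

The translates of $K$ form a locally finite family. Hence $L$ is closed, and it is the closure of $L^\circ=K^\circ+\Lambda$.

\begin{lemma}\label{lem:global}
A point $z\in\C^4$ lies in $L^\circ$ if and only if
\begin{equation}\label{global}
H(z_1)=\dots=H(z_4)\notin\{0,\pm1\},\qquad \prod\sigma(x_j)>0,\qquad \sum\theta(z_j)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in n+Q^4$ with $n=n'+in''\in\Z[i]^4$. Then $H(z_j)$ has the sign $(-1)^{n_j'+n_j''}$, and $\sigma(x_j)$ has the sign $(-1)^{n_j'}$. So the first two conditions force $n\in\Lambda$. For $n\in\Lambda$, \eqref{Lambda} and \eqref{thetasym} give $\sum\theta(z_j)=\pm\sum\theta(z_j-n_j)$. The claim now follows from Lemma~\ref{lem:H}(i).
\end{proof}

\subsection{Inside the cubes}
The coordinates $\chi(z_j)$ of Lemma~\ref{lem:centre} identify $L\cap Q^4$ with the intersection of $C$ and the unit polydisc. Thus $K^\circ$ is a connected analytic submanifold, diffeomorphic to $(0,1)\times T^3$, and part (b) holds at the points of $\mathbf o+\Lambda$. It remains to examine the points of $L$ at which all $H(z_j)$ vanish.

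\subsection{Binomial equations}
Each such point lies in $U_n=n+U^4$ for some $n\in\Z[i]^4$. Put $k_j=k(n_j)$, and use on $U_n$ the coordinates
\begin{equation}\label{tilde}
\xi_j=\xi(\tilde z_j),\qquad \eta_j=\eta(\tilde z_j),\qquad\text{where}\quad \tilde z_j=i^{-k_j}(z_j-n_j).
\end{equation}
The pair $(\sigma(x_j),\sigma(y_j))$ equals $(\sigma(\tilde x_j),\sigma(\tilde y_j))$ if $k_j$ is even, and it equals $(\sigma(\tilde y_j),\sigma(\tilde x_j))$ if $k_j$ is odd. In particular $H(z_j)=H(\tilde z_j)$. By \eqref{thetasym}, $\theta(z_j)=\theta(\tilde z_j)+\frac\pi2k_j$.

\begin{lemma}\label{lem:binomial}
$L^\circ\cap U_n$ is the union, over the integers $\ell$ with $|\ell|\le2$ and $\ell\equiv\sum k_j\pmod 4$, of the subsets of $U_n$ given by
\begin{equation}\label{binomial}
\xi_1\eta_1=\dots=\xi_4\eta_4=:q\ne0,\qquad \prod\xi_j=q^{2+\ell}.
\end{equation}
The last equation is equivalent to $\prod\eta_j=q^{2-\ell}$.
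\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corner}(ii), the first condition in \eqref{global} says that the products $\xi_j\eta_j$ have a common value $q\neq0$. By Lemma~\ref{lem:corner}(iii), the third condition says that
$$
\sum\log|\xi_j/\eta_j|=2\ell\log|q|\qquad\text{for some}\quad \ell\equiv\sum k_j\pmod4,
$$
that is, $\prod|\xi_j|=|q|^{2+\ell}$.

The sign of $\sigma(x_j)$ is that of $\xi_j$ for even $k_j$, and that of $\eta_j=q/\xi_j$ for odd $k_j$. The number of odd $k_j$ has the parity of $\ell$. So the second condition says that $q^\ell\prod\xi_j>0$. Together these give \eqref{binomial}. Finally, $|\prod\xi_j|$ and $|\prod\eta_j|$ are less than $16<1/|q|$, which forces $|\ell|\le2$.
\end{proof}

We now take closures in $U_n$. Changing the sign of $\ell$ interchanges $\xi$ and $\eta$, so there are three cases.

\smallskip
\emph{Case $\ell=2$.} The closure is $\{\prod\eta_j=1,\ \xi_1\eta_1=\dots=\xi_4\eta_4\}$. It is an analytic submanifold with coordinates $\eta_1,\eta_2,\eta_3,q$. The value $\ell=-2$ occurs for the same $n$. The two closures are disjoint, because $\prod\xi_j\prod\eta_j=q^4<1$.

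\smallskip
\emph{Case $\ell=1$.} Here $q=\prod\eta_j$, and the closure is the analytic graph
\begin{equation}\label{graph}
\xi_j=\prod_{l\ne j}\eta_l,\qquad j=1,\dots,4 .
\end{equation}

\smallskip
\emph{Case $\ell=0$.} Let $\mathcal S$ be the cone of real $2\times2\times2$ tensors of rank at most one. With $r\ge0$, $c_l=\cos\alpha_l$ and $s_l=\sin\alpha_l$, it is parametrized by
\begin{align*}
\xi_1&=rc_1s_2s_3,& \xi_2&=rs_1c_2s_3,& \xi_3&=rs_1s_2c_3,& \xi_4&=rc_1c_2c_3,\\
\eta_1&=rs_1c_2c_3,& \eta_2&=rc_1s_2c_3,& \eta_3&=rc_1c_2s_3,& \eta_4&=rs_1s_2s_3 .
\end{align*}
The points of $\mathcal S$ with no zero coordinate are dense in $\mathcal S$, and they satisfy \eqref{binomial}. Conversely, a solution of \eqref{binomial} has $q=\eta_1\eta_2\eta_3/\xi_4$, so it is determined by $\eta_1,\eta_2,\eta_3,\xi_4$. These four coordinates take all nonzero values on $\mathcal S$. Hence the closure is the part of $\mathcal S$ lying in the chart.

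Put $Z_j=\xi_j+i\eta_j$. On $\mathcal S$ we have
$$
Z_4-Z_1-Z_2-Z_3=re^{-i(\alpha_1+\alpha_2+\alpha_3)},\qquad
Z_4-Z_1+Z_2+Z_3=re^{-i(\alpha_1-\alpha_2-\alpha_3)},
$$
together with the two identities obtained from the second one by cyclic permutation of $1,2,3$. The four linear forms on the left are the rows of twice an orthogonal matrix. The four exponents on the right run over all quadruples with sum zero. Thus $\mathcal S$ is a unitary image of $C$. By \eqref{tilde} and Lemma~\ref{lem:corner}(i), part (b) holds at $n$.

\subsection{End of the proof}
We have shown that $L$ is an analytic submanifold except at the points of
$$
\Sing L=(\mathbf o+\Lambda)\cup\Bigl\{n\in\Z[i]^4:\ \sum k(n_j)\equiv0\pmod 4\Bigr\},
$$
where (b) holds. These points are indeed singular, since the link of $C$ is a torus. The second set in the union consists of $64$ classes modulo $2\Z[i]^4$, while $\Lambda$ consists of $16$. It is $\Lambda$-invariant because $L$ is. Hence $\Sing L$ is a union of $1+4$ cosets of $\Lambda$.

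To prove connectedness, let $\mathbf p\in\{\pm1,\pm i\}^4$ with $\prod p_j=-1$. Then $\mathbf p\in\Lambda$. For $0<r<\frac12$ we have $\theta(o+rp_j)=\frac{3\pi}4+\arg p_j$, so $\mathbf o+r\mathbf p\in K^\circ$. The same holds for $-\mathbf p$. Hence the connected set $K$ meets $K+\mathbf p$.

It remains to see that these vectors generate $\Lambda$. Subtracting $(ip_1,-ip_2,p_3,p_4)$ from $\mathbf p$, and permuting coordinates, we obtain every vector that has exactly two nonzero entries, both in $\{\pm1\pm i\}$. Such vectors generate the sublattice of index two in $\Lambda$ on which all $k(n_j)$ are even, and $\mathbf p$ lies outside this sublattice. This proves (a) and (b). \qed

\section{The Lagrangian angle: proof of Theorem~\ref{thA}(c),(d)}\label{sec:SL}

By Lemma~\ref{lem:H}(ii), the restriction of $\omega$ to $K^\circ$ is a multiple of $dH\wedge d\sum\theta(z_j)=0$. Since $L^\circ$ is dense in $\Lreg$, the submanifold $\Lreg$ is Lagrangian. To compute its Lagrangian angle we work on $K^\circ$ and use the coordinates $w_j=\frac12-\bar oz_j$.

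\subsection{A moving frame on the square}
Write $\zeta^2=e^{\rho+i\varphi}$ and $\tau=|\zeta|^4=e^{2\rho}$, and put
$$
W=|1-\zeta^4|,\qquad P=2\tau\sin2\varphi,\qquad \epsilon=\frac{d\varphi}W,\qquad s=1+\tau^2,\qquad m=\frac{1-\tau^2}2 .
$$
From $W^2=s-2\tau\cos2\varphi$ we obtain
\begin{equation}\label{quartic}
P^2=-W^4+2sW^2-4m^2
\end{equation}
and
\begin{equation}\label{dW}
dW=P\epsilon+\Bigl(W-\frac{2m}W\Bigr)d\rho,\qquad dP=2W(s-W^2)\epsilon+2P\,d\rho,\qquad dm=-(s-2m)\,d\rho .
\end{equation}
Let $\phi=\arg\bigl(\zeta/\sqrt{1-\zeta^4}\bigr)$. We have $dw=d\zeta/(\varpi\sqrt{1-\zeta^4})$ and $(1+\zeta^4)/(1-\zeta^4)=(2m+iP)/W^2$. Therefore
\begin{equation}\label{dw}
dw=\frac{i|\zeta|}{2\varpi}\sqrt W\,e^{i\phi}\Bigl(\epsilon-\frac{i\,d\rho}W\Bigr),\qquad
d\phi=\frac mW\,\epsilon+\frac P{2W^2}\,d\rho .
\end{equation}
On $K^\circ$ the functions $\rho,\tau,s,m$ are the same for all four factors. A subscript $j$ indicates the $j$-th factor.

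\subsection{Four points on a parabola}
Let $K^*\subset K^\circ$ be the set where $W_1,\dots,W_4$ are distinct. It is open and dense, since $W_j=W_l$ only if $\theta(z_j)\equiv\pm\theta(z_l)$ modulo $\frac\pi2$.

\begin{lemma}\label{lem:parabola}
There are real analytic functions $a,b,c$ on $K^*$ such that
\begin{equation}\label{parabola}
P_j=aW_j^2+bW_j+c,\qquad j=1,\dots,4 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$ and put $v=\int_0^\varphi d\varphi/W$. By \eqref{theta}, $v$ is a constant multiple of $\theta$. By \eqref{dW}, $dW/dv=P$, and the quartic in \eqref{quartic} has the four distinct roots $\pm(1\pm\tau)$. So $W$ is an even elliptic function of $v$ of order two, with simple poles at two points $\pm v_*$. An increase of $\theta$ by $\frac\pi2$ leaves $W$ unchanged. Hence on $K^\circ$ the sum $v_1+\dots+v_4$ is a period of $W$.

By Abel's theorem \cite[Ch.~XX]{WW}, there is a nonzero elliptic function that vanishes at $v_1,\dots,v_4$ and has at most double poles at $\pm v_*$ and no other poles. The space of functions with such poles has dimension four and is spanned by $1,W,W^2,P$. The coefficient of $P$ is nonzero, because a nonzero quadratic polynomial cannot have four distinct roots. This gives \eqref{parabola}. The coefficients are real and analytic by Lagrange interpolation.
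\end{proof}

By \eqref{quartic} and \eqref{parabola}, the numbers $W_j$ are the four roots of the polynomial
$$
F(W)=(aW^2+bW+c)^2+W^4-2sW^2+4m^2 .
$$
Put $F_0=F(0)=c^2+4m^2$ and $S=\sum1/W_j$. Let $\mathcal E_r$ be the $r$-th elementary symmetric function of $1/W_1,\dots,1/W_4$. Then
\begin{equation}\label{Vieta}
S=-\frac{2bc}{F_0},\qquad \mathcal E_2=\frac{b^2+2ac-2s}{F_0},\qquad \mathcal E_3=-\frac{2ab}{F_0}.
\end{equation}
Since $S>0$, we have $bc\ne0$.

\begin{lemma}\label{lem:sums}
On $K^*$,
$$
\sum\epsilon_j=-\frac{4mb}{F_0}\,d\rho,\qquad \sum d\phi_j=-d\arg(c+2im).
$$
\end{lemma}

\begin{proof}
Differentiating \eqref{parabola} and using \eqref{dW}, we find
$$
\tfrac12F'(W_j)\,\epsilon_j=\Bigl(bW_j+2c+4am+\frac{2mb}{W_j}\Bigr)d\rho-W_j^2\,da-W_j\,db-dc .
$$
The residue theorem, applied to $W^r/F(W)$, gives
$$
\sum\frac{W_j^r}{F'(W_j)}=0\quad(r=0,1,2),\qquad
\sum\frac1{W_jF'(W_j)}=-\frac1{F_0},\qquad
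\sum\frac1{W_j^2F'(W_j)}=-\frac S{F_0}.
$$
This yields the first formula of the lemma, and also
$$
\sum\frac{\epsilon_j}{W_j}=\frac2{F_0}\bigl(dc-(2c+4am+2mbS)\,d\rho\bigr).
$$
By \eqref{parabola}, $\sum P_j/W_j^2=4a+bS+c(S^2-2\mathcal E_2)$. So \eqref{dw} gives $\sum d\phi_j=2m\,dc/F_0+\Gamma\,d\rho$, where
$$
\Gamma=-\frac{2m(2c+4am+2mbS)}{F_0}+2a+\frac{bS}2+\frac{cS^2}2-\frac{c(b^2+2ac-2s)}{F_0}.
$$
The terms containing $a$ cancel, because $F_0=c^2+4m^2$. By \eqref{Vieta}, $cS^2/2=-bc^2S/F_0$ and $-cb^2/F_0=bS/2$, so the terms containing $b$ or $S$ cancel as well. What remains is $\Gamma=2c(s-2m)/F_0$. By \eqref{dW},
$$
\sum d\phi_j=\frac{2m\,dc-2c\,dm}{c^2+4m^2}=-d\arg(c+2im).\qedhere
$$
\end{proof}

\subsection{End of the proof}
By \eqref{dw}, the form $dw_1\wedge\dots\wedge dw_4$ is a positive multiple of
$$
e^{i\sum\phi_j}\bigwedge_j\Bigl(\epsilon_j-\frac{i\,d\rho}{W_j}\Bigr).
$$
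In this wedge product we may replace the last factor by the sum of all four factors. By Lemma~\ref{lem:sums} and \eqref{Vieta}, this sum is
$$
-\Bigl(\frac{4mb}{F_0}+iS\Bigr)d\rho=\frac{2ib}{F_0}(c+2im)\,d\rho .
$$
Hence the Lagrangian angle on $K^*$ equals $\sum\phi_j+\arg(c+2im)+\frac\pi2$ modulo $\pi$. By Lemma~\ref{lem:sums} it is locally constant on $K^*$. It is therefore constant on the connected manifold $K^\circ$.

Its value is that of the tangent cone at $\mathbf o$, which is $C$ in the coordinates $w_j$. On $C$ the form $dw_1\wedge\dots\wedge dw_4$ is purely imaginary, and
$$
dz_1\wedge\dots\wedge dz_4=-4\,dw_1\wedge\dots\wedge dw_4 .
$$
So the real part of $dz_1\wedge\dots\wedge dz_4$ vanishes on $K^\circ$, hence on $L^\circ$, and by continuity on $\Lreg$. This proves (c).

Orient $\Lreg$ by the calibration $\Im(dz_1\wedge\dots\wedge dz_4)$. By (b), the volume of $L$ in a ball of radius $r$ about a singular point is $O(r^4)$. Cutting off a test $3$-form in such balls produces an error $O(r^3)$ in Stokes' formula, so the integral current $L$ has no boundary. Thus $L/\Lambda$ is a calibrated cycle, and it minimizes volume in its homology class \cite{HL}. The link of $C$ is a flat $3$-torus of volume $2\pi^3$, while the unit $3$-sphere has volume $2\pi^2$. By (b), the density at each singular point is therefore $\pi$. This proves (d). \qed

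\section{Conformal flatness: proof of Theorem~\ref{thB}}\label{sec:conf}

The second fundamental form of a Lagrangian submanifold of $\C^4$ is encoded by the symmetric cubic form $h(X,Y,Z)=\langle\mathrm{II}(X,Y),iZ\rangle$. This form is traceless when the submanifold is minimal. We identify it with the polynomial $h(X,X,X)$, and also with a bilinear map with values in the tangent space. By the Gauss equation the curvature tensor is
$$
R_h(X,Y,Z,T)=\langle h(X,T),h(Y,Z)\rangle-\langle h(X,Z),h(Y,T)\rangle .
$$
Let $\Weyl(h)$ be the Weyl part of $R_h$. In dimension four, local conformal flatness is equivalent to $\Weyl(h)=0$. At a given point, this condition is unaffected if the metric or $h$ is multiplied by a positive constant.

\subsection{Two algebraic lemmas}
In this subsection $E$ is a Euclidean space of dimension four.

\begin{lemma}\label{lem:Cayley}
Let $\gamma\in\R^4$, and fix an orthonormal basis of $E$. Let $h_\gamma$ be the cubic form with components $h_{ijk}=\gamma_l$ for $\{i,j,k,l\}=\{1,2,3,4\}$ and all other components zero. Then $h_\gamma$ is traceless, $\Weyl(h_\gamma)=0$, and the Schouten tensor of $R_{h_\gamma}$ is
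$$
\Pi(\gamma)=2\diag(\gamma_j^2)-\gamma\gamma^T-\tfrac12|\gamma|^2\,\mathrm{Id}.
$$
If the numbers $\gamma_j^2$ are distinct and nonzero, then $\Pi(\gamma)$ has four simple eigenvalues.
\end{lemma}

\begin{proof}
Tracelessness is clear. For distinct $i,j,k,l$ we have
$$
R_{ijji}=-\gamma_k^2-\gamma_l^2=\Pi_{ii}+\Pi_{jj},\qquad R_{jiik}=-\gamma_j\gamma_k=\Pi_{jk},\qquad R_{ijkl}=0 .
$$
So $R_{h_\gamma}$ is the Kulkarni--Nomizu product of $\Pi$ and the metric. Every root $\mu$ of $\sum\gamma_j^2/(2\gamma_j^2-\mu)=1$ is an eigenvalue of $2\diag(\gamma_j^2)-\gamma\gamma^T$. There is one root between any two consecutive poles and one more below the smallest pole.
\end{proof}

Now split $E=E_0\oplus\R e_0$ orthogonally, with $|e_0|=1$. Let $\nu$ be the coordinate along $e_0$, and let $g_0$ be the metric of $E_0$. Given a cubic form $h_0$ and a quadratic form $A$ on $E_0$, there is exactly one traceless cubic form on $E$ congruent to $h_0+3\nu A$ modulo $\nu^2$, namely
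$$
h[h_0,A]=h_0+3\nu A-3\nu^2\tr h_0-\nu^3\tr A .
$$
Here $\tr h_0$ is the linear form obtained by contracting two arguments of $h_0$.

\begin{lemma}\label{lem:pencil}
Suppose that $\Weyl(h[h_0,B])=0$. Let $m,\alpha,\beta$ be real numbers such that
\begin{equation}\label{criterion}
3\alpha\beta+(\beta^2-m^2)\tr B=0 .
\end{equation}
Then $\Weyl\bigl(h[mh_0,\alpha g_0+\beta B]\bigr)=0$.
\end{lemma}

\begin{proof}
Write
$$
\Weyl(h[h_0,A])=\Weyl_0(h_0)+\Weyl_1(h_0,A)+\Weyl_2(A),
$$
where $\Weyl_0$ and $\Weyl_2$ are quadratic and $\Weyl_1$ is bilinear. The reflection in $E_0$ turns $h[h_0,A]$ into $h[h_0,-A]$. So $\Weyl_1$ is odd under this reflection, and the other two terms are even. The hypothesis therefore gives
$$
\Weyl_1(h_0,B)=0,\qquad \Weyl_0(h_0)=-\Weyl_2(B).
$$

The bilinear part of the curvature tensor consists of the components with exactly one entry $e_0$. For $A=g_0$ and $X,Y,Z\in E_0$ they are
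$$
R(X,Y,Z,e_0)=\tr h_0(Y)\,g_0(X,Z)-\tr h_0(X)\,g_0(Y,Z).
$$
This is a Kulkarni--Nomizu product with the metric, so $\Weyl_1(h_0,g_0)=0$.

To compute $\Weyl_2(A)$, diagonalize $A$ in an orthonormal basis $e_1,e_2,e_3$ of $E_0$. Let $\lambda_1,\lambda_2,\lambda_3$ be its eigenvalues and put $T=\tr A$. The curvature tensor of $h[0,A]$ is diagonal in the basis $e_0,\dots,e_3$, with sectional curvatures
$$
K_{ij}=\lambda_i\lambda_j,\qquad K_{0i}=-\lambda_i(T+\lambda_i).
$$
Its Weyl part is then diagonal too. For $\{i,j,k\}=\{1,2,3\}$ its sectional value on the planes $e_0\wedge e_i$ and $e_j\wedge e_k$ is
$$
\tfrac12(K_{0i}+K_{jk})-\tfrac16\sum_{0\le r<r'\le3}K_{rr'}=-T\bigl(\lambda_i-\tfrac13T\bigr).
$$
Hence $\Weyl_2(\alpha g_0+\beta B)=\beta(3\alpha+\beta\tr B)\,\mathcal L$, where $\mathcal L$ depends only on $B$. In particular $\Weyl_2(B)=(\tr B)\,\mathcal L$. Adding the three terms,
$$
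\Weyl\bigl(h[mh_0,\alpha g_0+\beta B]\bigr)=\bigl(-m^2\tr B+\beta(3\alpha+\beta\tr B)\bigr)\mathcal L=0 .\qedhere
$$
\end{proof}

\subsection{The cubic form of $L$}
Fix a point of $K^*$, and let $E$ be the tangent space there. We use the coordinates $w_j$, and we divide both the metric and the cubic form by $|\zeta|^2/(4\varpi^2)$. For a tangent vector we write $r$ for the value of $d\rho$ and $\epsilon_j$ for the value of the form $\epsilon_j$. By \eqref{dw} the metric is
$$
g=\sum\bigl(W_j\epsilon_j^2+r^2/W_j\bigr).
$$
For a curve in $L$ with velocity $X$, we have $h(X,X,X)=\Im\sum\overline{\dot w_j}\,\ddot w_j$. By \eqref{dw} this gives
$$
h=\sum\Bigl[\Bigl(W_j\epsilon_j^2+\frac{r^2}{W_j}\Bigr)\dot\phi_j+r\dot\epsilon_j-\epsilon_j\dot r+r\epsilon_j\frac{\dot W_j}{W_j}\Bigr].
$$
By Lemma~\ref{lem:sums}, $\sum\epsilon_j$ is a function on $K^*$ times $r$. So $\sum(r\dot\epsilon_j-\epsilon_j\dot r)$ is $r^2$ times the derivative of that function. Inserting \eqref{dW} and \eqref{dw}, we obtain
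\begin{equation}\label{cubic}
h\equiv m\sum\epsilon_j^3+\frac32\,r\sum\frac{P_j}{W_j}\,\epsilon_j^2\pmod{r^2}.
\end{equation}

Put $u_j=\epsilon_j-\dfrac{2m}{cW_j}\,r$. By Lemma~\ref{lem:sums} and \eqref{Vieta}, $\sum u_j=0$. Consequently
$$
g=g_0+\nu^2,\qquad g_0=\sum W_ju_j^2,\qquad \nu=\frac{\sqrt{SF_0}}c\,r .
$$
This is an orthogonal splitting $E=E_0\oplus\R e_0$ with $E_0=\{r=0\}$. Define on $E_0$ the forms
$$
h_0=\sum u_j^3,\qquad B=\frac1{\sqrt S}\sum\frac{u_j^2}{W_j}-\frac{\sqrt S}2\sum u_j^2 .
$$
Substitute \eqref{parabola} into \eqref{cubic}, and use $c+4m^2/c=F_0/c=-2b/S$. Modulo $r^2$ we get
$$
h\equiv mh_0+\frac32\,r\Bigl(a\,g_0+b\sum u_j^2-\frac{2b}S\sum\frac{u_j^2}{W_j}\Bigr)
=mh_0+\frac32\,r\Bigl(a\,g_0-\frac{2b}{\sqrt S}B\Bigr).
$$
By Theorem~\ref{thA}(c), $h$ is traceless. Therefore, using \eqref{Vieta} once more,
\begin{equation}\label{hL}
h=h[mh_0,\alpha g_0+\beta B],\qquad \alpha=\frac{ac}{2\sqrt{SF_0}},\qquad \beta=\frac{\sqrt{F_0}}2 .
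\end{equation}

\subsection{Vanishing of the Weyl tensor}
We check the two hypotheses of Lemma~\ref{lem:pencil}.

\smallskip
\emph{Step 1: $\Weyl(h[h_0,B])=0$.} Put $f_j=u_j+\nu/(\sqrt S\,W_j)$. Then $\sum W_jf_j^2=g_0+\nu^2=g$, so the functions $\sqrt{W_j}\,f_j$ are orthonormal coordinates on $E$. Hence $3\sum_{i<j<k}f_if_jf_k$ is one of the forms $h_\gamma$ of Lemma~\ref{lem:Cayley}. It is traceless and has zero Weyl part. By Newton's identity and $\sum f_j=\sqrt S\,\nu$, it equals
$$
\sum f_j^3-\frac32\Bigl(\sum f_j\Bigr)\sum f_j^2+\frac12\Bigl(\sum f_j\Bigr)^3\equiv h_0+3\nu B\pmod{\nu^2}.
$$
So this form is $h[h_0,B]$.

\smallskip
\emph{Step 2: condition \eqref{criterion}.} On $E_0=\{\sum u_j=0\}$, the $g_0$-trace of $u_j^2$ is $1/W_j-1/(SW_j^2)$. Therefore, by Newton's identity and \eqref{Vieta},
$$
\tr B=-\frac{S^3-3S\sum W_j^{-2}+2\sum W_j^{-3}}{2S^{3/2}}=-\frac{3\mathcal E_3}{S^{3/2}}=-\frac{3a}{c\sqrt S}.
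$$
By \eqref{hL}, $3\alpha\beta=3ac/(4\sqrt S)$ and $\beta^2-m^2=c^2/4$. So \eqref{criterion} holds.

\smallskip
Lemma~\ref{lem:pencil} now shows that the Weyl tensor vanishes on $K^*$. Since $K^*+\Lambda$ is dense in $\Lreg$, the Weyl tensor vanishes on all of $\Lreg$.

\subsection{The eigenvalues of the Schouten tensor}
Take $n=(1,0,0,0)$, so that $\sum k(n_j)=1$. By \eqref{graph} and Lemma~\ref{lem:corner}(i), near $n$ the set $L$ is an analytic graph
$$
\tilde x_j=\lambda^2\prod_{l\ne j}\tilde y_l+O(|\tilde y|^5)
$$
in the unitary coordinates $\tilde z_j$ of \eqref{tilde}. Fix $\gamma\in\R^4$ such that the $\gamma_j^2$ are distinct and nonzero. At the point $\tilde y=t\gamma$ the metric is Euclidean up to $O(t^4)$, and the cubic form is $\pm\lambda^2t\,h_\gamma+O(t^3)$. So the Schouten tensor there is
$$
\lambda^4t^2\bigl(\Pi(\gamma)+O(t^2)\bigr).
$$
By Lemma~\ref{lem:Cayley} it has four simple eigenvalues for small $t\ne0$.

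The discriminant of the Schouten tensor is therefore nonzero on a nonempty open subset of $\Lreg$, and hence somewhere on $K^\circ$. It is real analytic and $K^\circ$ is connected. So it is nonzero on a dense open subset of $K^\circ$, and thus on a dense open subset of $\Lreg$. This completes the proof of Theorem~\ref{thB}. \qed

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Algebraic equations}
Although $\theta$ is a transcendental function of $\zeta$, it can be eliminated. By Lemma~\ref{lem:parabola}, the numbers $\zeta_j=\zeta(z_j)$ satisfy on $K^\circ$ the equations
$$
|\zeta_1|=\dots=|\zeta_4|,\qquad
\det\bigl(1,\ |1-\zeta_j^4|,\ \Re\zeta_j^4,\ \Im\zeta_j^4\bigr)_{j=1,\dots,4}=0 .
$$
Thus, in the coordinates $\zeta_j$, the cell $K^\circ$ lies in a real algebraic set of dimension four. In this sense $L$ is an elliptic deformation of the cone $C$, in which the addition of the angles $\arg z_j$ is replaced by the addition law of the curve \eqref{quartic}.

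\subsection{Open questions}

\begin{question}
Is every conformally flat minimal Lagrangian submanifold of $\C^4$ with two or more simple Schouten eigenvalues locally similar to $\Lreg$? Are there such submanifolds in $\C^n$ for $n\ge5$, or in the non-flat complex space forms?
\end{question}

\begin{question}
The manifold $\Lreg/\Lambda$ has five ends, each diffeomorphic to $T^3\times(0,\infty)$. Is it conformally equivalent to a complete hyperbolic $4$-manifold of finite volume?
\end{question}

\begin{question}
Is there a special Lagrangian threefold in a flat $6$-torus that is given in closed form and has singularities modelled on the Harvey--Lawson cone over $T^2$?
\end{question}

\end{document}
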